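# The graphs dual to the quasisymmetric composition poset: classification and Hall–Littlewood deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Willigenburg proved that the left and right composition posets $\mathcal L_c,\mathcal R_c$ form dual graded graphs with the quasisymmetric composition poset $\mathcal Q_c$, and dual filtered graphs with its deformation $\widetilde{\mathcal Q}_c$. We prove the converse: no other graded graph forms a pair of dual filtered graphs with $\widetilde{\mathcal Q}_c$. We also extend her four dualities to explicit, positively weighted graphs with a Hall–Littlewood parameter $0\le t<1$. For every such $t$, the nonnegatively weighted graded duals of the deformed $\widetilde{\mathcal Q}_c$ are exactly the convex combinations of the left and right graphs. Finally, we lift the Möbius deformation of Young's lattice to compositions in two ways.

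## 1. Introduction

### Previous results

Identify a weighted graph with its up operator $U$ or its down operator $D$. Two graded graphs are *dual* if $DU-UD=1$ (Fomin [F1]). If $U$ weakly raises rank, $D$ strictly lowers it, and $DU-UD=D+1$, they are *dual filtered graphs* (Patrias and Pylyavskyy [PP]).

The posets $\mathcal Q_c,\mathcal L_c,\mathcal R_c$ come from the Pieri rules for quasisymmetric Schur functions [HLMvW] and the left and right Pieri rules for the dual basis [BLvW, T]. Skew versions of these rules are in [TvW].

To my knowledge, the best duality result for these posets is van Willigenburg's [vW]: each of $\mathcal L_c,\mathcal R_c$ is dual to $\mathcal Q_c$ and is dual filtered with $\widetilde{\mathcal Q}_c$. It does not say whether other duals exist. The rigidity theorems of [JWY] concern a different question, namely automorphisms. On partitions, more dual filtered graphs are known, including the Möbius deformation [PP] and the families of Yeliussizov [Y].

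### The deformed graphs

Fix a real number $0\le t<1$, with $0^0=1$. All operators act on the real vector space whose basis is the set of compositions. Zero parts are deleted. An operator is *nonnegative* if all its matrix entries are. Write
$$[X,Y]=XY-YX,\qquad X*Y=XY-tYX,\qquad [k]=\{1,\dots,k\}.$$

Let $m_i(\alpha)$ be the number of parts of $\alpha$ equal to $i$. Let $\ell_i(\alpha,p)$ and $r_i(\alpha,p)$ count those strictly to the left and strictly to the right of position $p$. Let $a_i$ append a part $i$, with $a_0=1$. Define
$$d_i\alpha=\sum_{p:\,\alpha_p=i}t^{r_i(\alpha,p)}(\alpha-e_p)\quad(i\ge1),$$
$$l_1\alpha=(1,\alpha),\qquad l_i\alpha=(1-t)\sum_{p:\,\alpha_p=i-1}t^{\ell_{i-1}(\alpha,p)}(\alpha+e_p)\quad(i\ge2),$$
where $\alpha\pm e_p$ is $\alpha$ with its $p$th part changed by $\pm1$. For finite sets of positive integers put
$$d_\emptyset=1,\qquad d_{I\cup\{k\}}=d_I*d_k\quad(k>\max I).$$
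In particular $d_{\{i\}}=(1-t)d_i$. Our four graphs are
$$D=\sum_{i\ge1} d_i,\qquad \widetilde D=\sum_{I\ne\emptyset}(1-t)^{-|I|}d_I,\qquad L=\sum_{i\ge1} l_i,\qquad R=\sum_{i\ge1} a_id_{[i-1]}.$$
At $t=0$ the operators $d_i$, $l_i$, $a_id_{[i-1]}$ are the operators $\mathfrak d_i,\mathfrak t_i,\mathfrak u_i$ of [vW]. The four graphs are then $\mathcal Q_c,\widetilde{\mathcal Q}_c,\mathcal L_c,\mathcal R_c$.

Let $K_i\alpha=t^{m_i(\alpha)}\alpha$ for $i\ge 1$, and $K_0=0$. We also define
$$\widehat D=\cdots(1+d_2)(1+d_1)-1,\qquad \widehat L=L+\sum_{i\ge1}\frac{1-K_i}{1-t},\qquad \widehat R=R+\sum_{i\ge1}\frac{a_id_{[i]}}{1-t}.$$
All these sums and products are finite on each composition.

### New results

**Theorem 1 (duality).** The operators $D,\widetilde D,\widehat D,L,R,\widehat L,\widehat R$ are nonnegative. For $U=L$ and for $U=R$,
$$[D,U]=1,\qquad [\widetilde D,U]=\widetilde D+1,\qquad [\widehat D,\widehat U]=\widehat D+1 .$$

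The case $t=0$ of the first two identities gives the four theorems of [vW]. The third has no counterpart there. At $t=0$, sorting the parts sends both pairs $(\widehat U,\widehat D)$ to the Möbius deformation of Young's lattice. That deformation has a loop for each corner and a down edge for each nonempty set of corners.

The *shape* of a composition is the partition with the same parts. Call $U$ *local* if, for every $\alpha$, the shape of each term of $U\alpha$ is the shape of $\alpha$ plus one box.

**Theorem 2 (classification).** Let $U$ be a nonnegative operator that raises size by one. The following are equivalent.

- (a) $[\widetilde D,U]=\widetilde D+1$.
- (b) $[D,U]=1$ and $U$ is local.
- (c) $U=\theta L+(1-\theta)R$ for some $\theta\in[0,1]$.

In (c), $\theta$ is the weight of the edge from $(2)$ to $(1,2)$. Integer weights therefore force $\theta\in\{0,1\}$.

**Corollary 3.** Among all graded graphs on compositions, with multiple edges allowed, exactly two form a pair of dual filtered graphs with $\widetilde{\mathcal Q}_c$, namely $\mathcal L_c$ and $\mathcal R_c$. They are also the only local graded graphs dual to $\mathcal Q_c$.

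Nonnegativity is essential. At $t=0$, the operator $\varsigma$ that sorts the parts into decreasing order commutes with every $d_i$. Hence $R+c[\varsigma,R]$ satisfies (a) and (b) for all real $c$. For $c\neq0$ it agrees with $R$ on $(2)$ but not on $(1,1)$, so it is not of the form (c). I do not know whether locality can be dropped from (b). It is not assumed in (a).

Section 5 shows that the deformed graphs are Pieri graphs for a quasisymmetric refinement of the Hall–Littlewood functions and its dual basis.

**Sources of ideas.** Generating series of box operators go back to Fomin [F2]. Lemma 4 gives the quantum Knuth relations used by Korff [K] for $t$-bosons. Equation (6) comes from the usual quantum group relation on tensor space [J]. The Cauchy identity (5) is a version of the Yang–Baxter commutation relations for coloured vertex models of Borodin and Wheeler [BW]. We prove all of these directly in the form we need.

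## 2. The operators $d_I$

The definitions give $[d_i,d_j]=0$ for $|i-j|\ge2$, and
$$[d_i,a_j]=0\quad(j\ne i),\qquad d_i*a_i=a_{i-1}.\tag{1}$$
We often use the following rule, checked by expansion:
$$[X,Z]=0\ \Longrightarrow\ (X*Y)*Z=X*(Y*Z).\tag{2}$$

**Lemma 4.** The operator $c=d_i*d_{i+1}$ commutes with $d_i$ and $d_{i+1}$.

*Proof.* By (1),
$$ca_i=(1-t)a_{i-1}d_{i+1}+ta_ic,\qquad ca_{i+1}=a_{i-1}+ta_{i+1}c.$$
Put $X=[d_i,c]$ and $Y=[d_{i+1},c]$. Using (1) again,
$$Xa_i=t^2a_iX,\quad Xa_{i+1}=ta_{i+1}X,\quad Ya_i=ta_iY,\quad Ya_{i+1}=t^2a_{i+1}Y.$$
Both $X$ and $Y$ commute with every other $a_j$, and both kill the empty composition. They vanish by induction on length. ∎

**Lemma 5.** If $[Q,X]=[d,Q*d]=[d,d*X]=0$, then $d$ commutes with $Q*(d*X)$.

*Proof.* The commutator equals
$$(dQd)X-Q(dXd)+t^2\big((dXd)Q-X(dQd)\big)-t[d^2,QX].$$
Multiply by $1+t$. Then substitute the hypotheses $(1+t)dQd=Qd^2+td^2Q$ and $(1+t)dXd=d^2X+tXd^2$. The result is $\big(t+t^2-t(1+t)\big)[d^2,QX]=0$. ∎

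These lemmas imply
$$[d_k,d_I*d_k]=0\quad(I\subseteq[k-1]),\qquad [d_j,d_{[i]}]=0\quad(j\ne i+1).\tag{3}$$
For the first identity, $d_I*d_k$ is either $(1-t)d_Id_k$ or $d_{I\setminus\{k-1\}}*(d_{k-1}*d_k)$, according as $k-1\notin I$ or $k-1\in I$. This also gives the second identity for $j=i$, and the case $j>i+1$ is clear. If $j<i$, then $d_j$ commutes with $d_{[j+1]}=d_{[j-1]}*(d_j*d_{j+1})$ by Lemma 5, and hence with $d_{[i]}$.

**Lemma 6.** The vector $d_I\alpha$ is computed as follows. For $i\in I$ in decreasing order, choose a position $p_i$ that currently holds $i$ and lower it by one. If $i+1\in I$, require $p_i\ge p_{i+1}$. Sum the results with weights
$$(1-t)^{\#\{p_i\,:\,i\in I\}}\prod_{i\in I}t^{r_i(\alpha,p_i)},$$
where the first exponent counts distinct positions. In particular $d_I$ is nonnegative. It removes one box from each column $i\in I$ of the shape, and the total weight of $d_I\alpha$ is
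$$\prod_{i\in I,\ i+1\notin I}\big(1-t^{m_i(\alpha)}\big).\tag{4}$$

*Proof.* Let $i=\min I$ and $I'=I\setminus\{i\}$. Then $d_I=d_i*d_{I'}$. This is clear for $|I|\le2$ and follows from (2) by induction in general.

Now induct on $|I|$. If $i+1\notin I$, then $d_I=(1-t)d_id_{I'}$, and $d_{I'}$ neither creates nor changes a part $i$. The formula follows.

If $i+1\in I$, each term of $d_{I'}\alpha$ has exactly one new part $i$, at position $p_{i+1}$. In $d_id_{I'}$, lowering a part $i$ at position $p$ contributes $t^{r_i(\alpha,p)}$, with an extra factor $t$ if $p<p_{i+1}$. In $td_{I'}d_i$ it contributes $t^{r_i(\alpha,p)+1}$, and $p=p_{i+1}$ is unavailable. The difference is $t^{r_i(\alpha,p)}$ times $0$, $1$ or $1-t$, according as $p<p_{i+1}$, $p=p_{i+1}$ or $p>p_{i+1}$. This proves the formula.

Summing over $p_i$ gives $1-t^{m_i(\alpha)}$ in the first case. In the second it gives $t^r+(1-t)(1+\dots+t^{r-1})=1$, where $r=r_i(\alpha,p_{i+1})$. This proves (4). ∎

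## 3. Proof of Theorem 1

Nonnegativity follows from Lemma 6. Put
$$B_k(y)=\sum_{I\subseteq[k]}y^{|I|}d_I,\qquad B(y)=\sum_Iy^{|I|}d_I=\sum_{r\ge0}y^rb_r .$$
Then $B_0=1$ and $B_k=B_{k-1}+y\,B_{k-1}*d_k$. On compositions with all parts at most $k$, we have $B=B_k$.

Since $b_1=(1-t)D$ and $B(1/(1-t))=\widetilde D+1$, the first two identities of Theorem 1 follow from
$$[B(y),U]=(1-t)\,y\,B(y).\tag{$\star$}$$

### 3.1 The right graph

Call $X$ *$k$-admissible* if it commutes with $d_1,\dots,d_{k-1}$ and $[d_k,d_k*X]=0$. Every operator is $0$-admissible.

**Lemma 7.** If $X$ is $k$-admissible, then $z\,[B_k(y),B_k(z)*X]$ is symmetric in $y$ and $z$.

*Proof.* For $k=0$ the expression is zero. For $k\ge1$ put
$$P=B_{k-1}(y),\quad Q=B_{k-1}(z),\quad d=d_k,\quad f=d*X.$$
The operator $X$ commutes with $P$ and $Q$. The induction hypothesis for the identity operator gives $[P,Q]=0$. By (2) and Lemma 4, $f$ is $(k-1)$-admissible, so
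$$z[P,Q*f]=y[Q,P*f].\tag{$\dagger$}$$
Since $B_k(z)*X=(1-t)QX+z\,Q*f$, our expression equals
$$z^2[P,Q*f]+yz(1-t)[P*d,QX]+yz^2[P*d,Q*f].$$

By $(\dagger)$ and (2), the first two terms sum to
$$yz\big([Q,(P*d)*X]+(1-t)[P*d,QX]\big)=yz\,[Q*(P*d),X].$$
This is symmetric because $[P,Q]=0$.

By (3) and Lemma 5, $d$ commutes with $P*f$ and $Q*f$. Applying $Y\mapsto Y*d$ to $(\dagger)$ therefore gives $z[P*d,Q*f]=y[Q*d,P*f]$. So the third term is symmetric too. ∎

Define
$$A_M(x)=1+\sum_{j=1}^Mx^ja_jB_{j-1}(1/x),\qquad A(x)=\lim_{M\to\infty}A_M(x)=\sum_{k\ge0}x^kR_k .$$
Thus $R_0=1$, and $R_k=\sum_{|I|=k}a_{\max I}\,d_{[\max I]\setminus I}$ for $k\geq1$. In particular $R_1=R$.

**Proposition 8.** We have
$$B(y)A(x)=\frac{1-txy}{1-xy}\,A(x)B(y).\tag{5}$$

*Proof.* By (1) and (2),
$$B_M(z)*a_M=(1-t)a_MB_{M-1}(z)+z\,B_{M-1}(z)*a_{M-1}.$$
Hence $B_M(z)*a_M=(1-t)z^MA_M(1/z)$. The operator $a_M$ is $M$-admissible. Lemma 7 with $z=1/x$ gives
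$$[B_M(y),A_M(x)]=xy\,\big[x^MB_M(1/x),\ y^MA_M(1/y)\big].$$
All four operators in these commutators are polynomial in $x,y$.

Fix $\alpha$ and $n\geq1$, take $M\ge|\alpha|+2n$, and work modulo $(x^n,y^n)$. If $|\beta|\le|\alpha|$, then $x^MB_j(1/x)\beta\equiv0$ for every $j$. Also
$$y^MA_M(1/y)\alpha\equiv\sum_{0\le s<n}y^sa_{M-s}B(y)\alpha .$$
For $s<n$ and $|\beta|\le|\alpha|$, all parts of $a_{M-s}\beta$ are at most $M-s$. Therefore
$$x^MB_M(1/x)a_{M-s}\beta\equiv x^M\big(B_{M-s}(1/x)*a_{M-s}\big)\beta\equiv(1-t)x^sA(x)\beta .$$
Combining these congruences,
$$[B(y),A(x)]\alpha\equiv(1-t)\sum_{0\le s<n}(xy)^{s+1}A(x)B(y)\alpha.$$
Since $n$ is arbitrary, (5) follows. ∎

The coefficient of $x$ in (5) is $(\star)$ for $U=R$.

### 3.2 The left graph

We claim that
$$[d_j,L]=K_j-K_{j-1}.\tag{6}$$
The definitions give $[d_1,l_1]=K_1$ and $[d_j,l_1]=0$ for $j>1$.

Let $i\ge2$. Consider the terms of $d_jl_i$ and $l_id_j$ that raise position $p$ and lower a different position $p'$. If $p<p'$, neither move affects the weight of the other. If $p'<p$, whichever move comes first changes the exponent of $t$ in the other by $\delta_{j,i}-\delta_{j,i-1}$. So these terms cancel in the commutator.

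Terms with $p=p'$ occur only for $j=i$, and they are multiples of $\alpha$. Put
$$g(p)=t^{\#\{q\le p\,:\,\alpha_q=i-1\}+\#\{q>p\,:\,\alpha_q=i\}}.$$
Position $p$ contributes $g(p-1)-g(p)$ to the coefficient of $\alpha$ in $[d_i,l_i]\alpha$. The sum telescopes to $t^{m_i(\alpha)}-t^{m_{i-1}(\alpha)}$, proving (6).

The operator $K_k$ commutes with $d_j$ for $j\ne k,k+1$, and $d_k*K_k=K_k*d_{k+1}=0$. We show by induction that
$$[B_k(y),L]=(1-t)\,y\,B_{k-1}(y)K_k\qquad(k\ge1).\tag{7}$$
The case $k=1$ follows from (6). For the inductive step,
$$[B_{k+1},L]=[B_k,L]+y\,[B_k,L]*d_{k+1}-y\,B_k*K_k+y\,B_k*K_{k+1}.$$
The second term vanishes because $K_k*d_{k+1}=0$. By (2), $B_k*K_k=(1-t)B_{k-1}K_k$, so the first and third terms cancel. The last term is $(1-t)yB_kK_{k+1}$. This proves (7), and letting $k\to\infty$ gives $(\star)$ for $U=L$.

### 3.3 The third identity

Put $J_i=1-K_i$ if $U=L$, and $J_i=a_id_{[i]}$ if $U=R$. In both cases $J_0=1$ and
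$$[d_j,U]=J_{j-1}-J_j,\qquad d_j*J_j=J_{j-1}*d_j,\qquad [d_j,J_i]=0\quad(i\ne j-1,j).$$
For $L$ these follow from §3.2, and both sides of the middle equation are $(1-t)d_j$. For $R$ they follow from (1) and (3), and both sides are $a_{j-1}d_{[j]}$.

The middle equation gives $[d_j,J_{j-1}+J_j]=(1-t)(d_jJ_{j-1}-J_jd_j)$. Hence
$$[1+d_j,\widehat U]=(1+d_j)J_{j-1}-J_j(1+d_j).$$
For $C_k=(1+d_k)\cdots(1+d_1)$, the Leibniz rule telescopes to $[C_k,\widehat U]=C_k-J_kC_k$. On a fixed composition the last term vanishes for large $k$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Theorem 1 gives (c)⇒(a).

### 4.1 Proof that (a) implies (b)

Separating degrees in (a) gives $[b_r,U]=(1-t)b_{r-1}$ for all $r\ge1$. So $[D,U]=1$, and $U-L$ commutes with every $b_r$.

For a partition $\kappa$ write $b_\kappa=b_{\kappa_1}b_{\kappa_2}\cdots$. If $|\kappa|=|\alpha|+1$, then
$$b_\kappa(U-L)\alpha=(U-L)b_\kappa\alpha=0.$$

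Let $\gamma$ have shape $\nu$ and size $|\kappa|$. By Lemma 6, $b_\kappa\gamma=T_{\kappa\nu}\,\emptyset$, where $T_{\kappa\nu}$ depends only on $\kappa$ and $\nu$. It is a sum of positive weights over the semistandard tableaux of shape $\nu$ and content $\kappa$. Thus $T$ is triangular in dominance order with positive diagonal, and so it is invertible.

It follows that $U\alpha$ and $L\alpha$ have the same total weight on each shape. Since $U$ is nonnegative and $L$ is local, $U$ is local.

The rest of this section proves (b)⇒(c). We first determine $U$ on compositions with distinct parts, where it acts on permutations. We then extend the result to all compositions.

### 4.2 Reduction to permutations

Assume (b). Write $U=\sum_i v_i$, where $v_i$ adds a box to column $i$ of the shape. Comparing shapes in $[D,U]=1$ gives
$$[d_j,v_i]=0\quad(i\ne j),\qquad \sum_i[d_i,v_i]=1.\tag{8}$$

From now on, list the parts of a shape in **increasing** order, $\lambda_1\le\dots\le\lambda_n$. Let $W_\lambda$ be the span of the compositions of shape $\lambda$. Call $\lambda$ *strict* if its parts are distinct. In that case, replacing each $\lambda_k$ by $k$ identifies $W_\lambda$ with $\mathbb R\mathfrak S_n$, with permutations written as words.

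Let $s_k$ exchange the letters $k$ and $k+1$. Let $\partial$ delete the letter $1$ and decrease the other letters by one. Between strict shapes of equal length, $d_j$ is the identity map. On a strict shape with $\lambda_1=1$, we have $d_1=\partial$.

If the only equality in $\lambda$ is $\lambda_k=\lambda_{k+1}$, identify the basis of $W_\lambda$ with the pairs $\{w,s_kw\}$. Lowering a part to create this tie is the quotient map $\mu_k$. Lowering a tied part to reach a strict shape of the same length is the map
$$\sigma_k\{w,s_kw\}=s_kw+tw\qquad(k\text{ precedes }k+1\text{ in }w).$$
If the tied parts equal $1$, then $d_1=\partial\sigma_1$.

Put $E_k=\sigma_k\mu_k$ and $H_k=E_k-t$. Then $E_k^2=(1+t)E_k$. If $k$ precedes $k+1$ in $w$, then
$$H_kw=s_kw,\qquad H_ks_kw=tw+(1-t)s_kw.\tag{9}$$

Define two families of nonnegative maps.

- $F_k^n(c)$ is $v_{c+1}:W_\lambda\to W_{\lambda+e_k}$, where $\lambda_k=c$ and both shapes are strict of length $n$.
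- $V^n:\mathbb R\mathfrak S_n\to\mathbb R\mathfrak S_{n+1}$ is $v_1$ on a strict shape of length $n\geq0$ with no part $1$.

These maps do not depend on the remaining parts of $\lambda$. Indeed, by (8) we may lower those parts one step at a time, smallest first, without changing the map. This leads to $(1,\dots,k-1,c,c+2,c+3,\dots)$ in the first case and to $(2,\dots,n+1)$ in the second. We omit $n$ when it is clear.

For large $c$,
$$\partial F_{k+1}^{n+1}(c)=F_k^n(c)\partial,\qquad E_1F_3(c)=F_3(c)E_1,\qquad V^nE_k=E_{k+1}V^n.\tag{10}$$
The first identity is $[d_1,v_{c+1}]=0$. The other two follow from (8), because $E_k$ is $d_bd_{b+1}$ on a strict shape with $(\lambda_k,\lambda_{k+1})=(b,b+1)$, $b\ge3$, and all other parts far from $b$.

### 4.3 The maps $F_k(c)$ do not depend on $c$

Take $\lambda_1\ge2$, with all gaps between consecutive parts at least $2$. The second equation of (8) reads
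$$\partial V^n+\sum_{k=1}^n\big(F_k(\lambda_k)-F_k(\lambda_k-1)\big)=1.$$
Vary $\lambda_k$ alone, with lower parts $2,4,\dots,2k-2$ and very large upper parts. This shows that $F_k(c)-F_k(c-1)$ is a constant $\Delta_k$ for $c\ge2k$. So there are constant matrices $F_k$ with
$$F_k(c)=F_k+c\Delta_k\quad(c\ge2k-1),\qquad \partial V^n+\sum_{k=1}^n\Delta^n_k=1.\tag{11}$$
Since $F_k(c)$ is nonnegative for all large $c$, so is $\Delta_k$. By (11), each $\Delta_k$ is then diagonal.

Next take $(\lambda_k,\lambda_{k+1})=(c,c+1)$, with $\lambda_1\geq4$ and all other gaps at least $4$. Let $\nu$ be the shape with these two parts replaced by $(c,c)$.

On $W_\lambda$ we have $v_{c+1}=\mu_kF_k(c)$, by commuting $v_{c+1}$ with $d_{c+2}$ on the shape with parts $(c,c+2)$. On $W_\nu$ we have $v_{c+1}=F_{k+1}(c)\sigma_k$, by commuting it with $d_c$.

Put $Z=\sum_{i=c}^{c+2}[d_i,v_i]$. These formulas give
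$$Z|_{W_\lambda}=-F_k(c-1)+E_kF_k(c)-F_{k+1}(c)E_k+F_{k+1}(c+1),$$
$$Z|_{W_\nu}=\mu_k\big(F_{k+1}(c)-F_k(c-1)\big)\sigma_k .$$
By (8), $Z=1-\sum_{i\notin\{c,c+1,c+2\}}[d_i,v_i]$. So $Z$ commutes with $d_{c+1}$, which acts as $\mu_k:W_\lambda\to W_\nu$. Also $Z|_{W_\lambda}=\Delta_k+\Delta_{k+1}$ by (11). For all large $c$ we obtain
$$\begin{aligned}(E_k-1)F_k(c)&=F_{k+1}(c)(E_k-1),\\ E_k\big(F_{k+1}(c)-F_k(c-1)\big)E_k&=E_k(\Delta_k+\Delta_{k+1}).\end{aligned}\tag{12}$$

**Lemma 9.** If $(E_k-1)X=Y(E_k-1)$ and $E_kXE_k=E_kYE_k$, then $\operatorname{tr}X=\operatorname{tr}Y$ and $H_kY=XH_k$.

*Proof.* Use block matrices for the eigenspaces of $E_k$ with eigenvalues $1+t$ and $0$. Then $E_k-1=\operatorname{diag}(t,-1)$ and $H_k=\operatorname{diag}(1,-t)$. The hypotheses give
$$X_{11}=Y_{11},\quad X_{22}=Y_{22},\quad Y_{12}=-tX_{12},\quad X_{21}=-tY_{21}.$$
Both conclusions follow. ∎

Apply Lemma 9 to the coefficients of $c$ in (12). It shows that $\operatorname{tr}\Delta_k^n$ does not depend on $k$. By (10), the diagonal entry of $\Delta_{k+1}^{n+1}$ at $w$ equals that of $\Delta_k^n$ at $\partial w$. So $\tau=\operatorname{tr}\Delta_k^n/n!$ depends on neither $k$ nor $n$.

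Taking traces in (11) gives $n\tau\le1$ for every $n$. Hence $\tau=0$, and every $\Delta_k^n$ is zero. Now (11), (12) and Lemma 9 give
$$\partial V^n=1,\qquad (E_k-1)F_k=F_{k+1}(E_k-1),\qquad H_kF_{k+1}=F_kH_k.\tag{13}$$

### 4.4 The maps $V^n$ determine all the $F_k$

Say that the letter $1$ is in *slot* $j$ if exactly $j$ letters precede it. Since $V^n$ is nonnegative and $\partial V^n=1$, the map $V^n$ inserts a new smallest letter into $w$ according to a probability distribution on the slots $0,\dots,n$. By (9) and $V^nH_k=H_{k+1}V^n$, this distribution is the same for $w$ and $s_kw$. It is therefore independent of $w$. Call it $\rho_n$.

Apply (8) to a shape of length $n+1$ with $\lambda_1=1$ and large gaps. There $v_1=\mu_1V^{n+1}$, by commuting $v_1$ with $d_2$. We get
$$F_1^{n+1}=1+V^n\partial-\partial E_1V^{n+1}.\tag{14}$$
The map $\partial E_1$ deletes one of the two smallest letters and standardizes. It deletes the right one with weight $1$ and the left one with weight $t$.

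Thus $F_1^{n+1}$ moves only the letter $1$. For $j\ne r$, the weight of the move from slot $r$ to slot $j$ is
$$\begin{cases}\rho_n(j)-\rho_{n+1}(j),& j<r,\\ \rho_n(j)-t\rho_{n+1}(j+1),& j>r.\end{cases}\tag{15}$$

The next lemma is the main use of nonnegativity.

**Lemma 10.** If $k$ precedes $k+1$ in $w$, then $k$ precedes $k+1$ in every term of $F_{k+1}w$.

*Proof.* We have $\partial^{k-1}F_{k+1}=F_2\partial^{k-1}$, and no cancellation can occur. So it suffices to treat $k=1$.

The *pattern* of a permutation will mean its subword on the letters $1,2,3$. Form $w'$ by increasing all letters of $w$ by one and inserting $1$ immediately before $2$. Then $w'$ has pattern $123$, and $\partial s_1w'=w$.

By (9), $H_1H_2w'$ is a single permutation of pattern $231$. By (13),
$$H_1H_2F_3w'=F_1H_1H_2w'.$$
Since $F_1$ moves only the letter $1$, no term on the right has pattern $321$.

If $u$ has pattern $213$, $231$, $312$ or $321$, then (9) shows that $H_1H_2u$ contains a term of pattern $321$ with positive coefficient. All the maps involved are nonnegative. Hence every term of $F_3w'$ has pattern $123$ or $132$.

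By (9) and (10), $F_3s_1w'=H_1F_3w'$. Every term of this vector therefore has pattern $213$ or $231$, so $2$ precedes $3$ in it. Finally $F_2w=\partial F_3s_1w'$, so $1$ precedes $2$ in every term of $F_2w$. ∎

Let $k$ precede $k+1$ in $w$. Lemma 10 and (9) give $H_kF_{k+1}w=s_kF_{k+1}w$. The last two equations of (13) now yield
$$F_{k+1}w=s_kF_ks_kw,\qquad F_{k+1}s_kw=(E_k-1)F_kw+(1-t)F_{k+1}w.\tag{16}$$
By (14) and (16), the distributions $\rho_n$ determine every $F_k^n$.

### 4.5 A new smallest part is inserted only at the ends

Take $w\in\mathfrak S_{n+1}$ ending in $12$. By Lemma 10 and (16), $2$ precedes $1$ in every term of $F_1s_1w$. So the letter $1$ cannot leave slot $n$. By (15), $\rho_n(j)=\rho_{n+1}(j)$ for $j<n$.

Write $\rho(j)$ for the common value of $\rho_n(j)$ over $n>j$. Then $\sum_j\rho(j)\le1$, so $\rho(j)\to0$.

Now take $w\in\mathfrak S_{n+2}$ beginning with $12$. By (10) and (16),
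$$F_1\partial w=\partial F_2w=\partial s_1F_1s_1w .$$
Every term of $F_1s_1w$ begins with $2$. The map $\partial s_1$ sends the term with $1$ in slot $j+1$ to the term with $1$ in slot $j$. Comparing coefficients by (15), with $n$ large, gives
$$\rho(j)-t\rho(j+1)=\rho(j+1)-t\rho(j+2)\qquad(j\ge1).$$
This common value is $0$, because $\rho(j)\to0$. Hence $\rho(j)=t^s\rho(j+s)$ for all $s$, and so $\rho(j)=0$ for $j\ge1$.

Put $\theta=\rho(0)$. We have shown that $V^n$ inserts at the left end with probability $\theta$ and at the right end with probability $1-\theta$.

The operator $U_\theta=\theta L+(1-\theta)R$ satisfies (b), by Theorem 1 and §4.1. It has the same maps $V^n$ as $U$. By §4.4 it also has the same maps $F_k^n$.

### 4.6 Extension to all compositions

Write $U-U_\theta=\sum_iN_i$, where $N_i$ adds a box to column $i$. Then
$$[d_j,N_i]=0\quad(i\ne j),\qquad\sum_i[d_i,N_i]=0.\tag{17}$$

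We use a lifting argument. Suppose $j$ is not a part of $\lambda$, and $\lambda^+$ is obtained by raising a part $j-1$ to $j$. Then $d_j:W_{\lambda^+}\to W_\lambda$ is onto. If $j\ne i$ and $N_i$ vanishes on $W_{\lambda^+}$, it follows that $N_i$ vanishes on $W_\lambda$.

Raise the largest part first, then the next largest, and so on. In proving $N_i|_{W_\lambda}=0$, we may thus assume that the parts $\ge i$ are as large and as far apart as we wish. Since $U$ and $U_\theta$ have the same $V^n$, this gives $N_1=0$.

With the conventions $\lambda_0=0$ and $\lambda_{n+1}=\infty$, it also gives
$$N_{\lambda_k+1}|_{W_\lambda}=0\quad\text{if}\quad\lambda_{k-1}+2k\le\lambda_k<\lambda_{k+1}.\tag{18}$$
To see this, separate the upper parts, and raise $\lambda_j$ to $\lambda_j+j$ for $j=k-1,\dots,1$ in that order. On the resulting strict shape, the relevant components of $U$ and $U_\theta$ both equal $F_k^n$.

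We now prove $N_i|_{W_\lambda}=0$ by induction on the number $k$ of parts of $\lambda$ that are less than $i$. If $k=0$, then either $i=1$ or there is no part $i-1$, and we are done.

Let $k\ge1$, and let $n$ be the length of $\lambda$. We may assume $\lambda_k=i-1$. Put $M=\lambda_k+2n$. By lifting, we may assume that the parts after the $k$th are at least $M+3n$ and differ by at least $3n$.

For $\lambda_k\le c\le M$, let $\lambda^c$ be $\lambda$ with its $k$th part replaced by $c$. By (18), $N_{M+1}$ vanishes on $W_{\lambda^M}$.

For $c<M$, apply the second equation of (17) to $W_{\lambda^{c+1}}$. The terms of index at most $c$ vanish by induction on $k$, and so does $d_{c+1}N_{c+1}$. The terms of index greater than $c+2$ vanish by (18). Also $d_{c+2}$ is zero on this space. What remains is
$$N_{c+1}d_{c+1}=d_{c+2}N_{c+2}\quad\text{on }W_{\lambda^{c+1}}.$$
The map $d_{c+1}:W_{\lambda^{c+1}}\to W_{\lambda^c}$ is onto. Downward induction on $c$ shows that $N_{c+1}$ vanishes on $W_{\lambda^c}$ throughout the range. Taking $c=\lambda_k$ completes the induction on $k$.

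Hence $U=U_\theta$, and Theorem 2 is proved. ∎

## 5. The graphs as Pieri rules

Define quasisymmetric functions $G_\alpha$ by
$$\sum_\alpha G_\alpha(x_1,x_2,\dots)\,\alpha=\cdots A(x_2)A(x_1)\,\emptyset .$$
Let $P_\lambda$ be the Hall–Littlewood functions, and let $\sum_r q_ry^r=\prod_i(1-tx_iy)/(1-x_iy)$. Let $\mathbf h_\beta=\mathbf h_{\beta_1}\mathbf h_{\beta_2}\cdots$ be the basis of noncommutative symmetric functions dual to the monomial quasisymmetric functions. Write $\langle\beta|X|\alpha\rangle$ for the coefficient of $\beta$ in $X\alpha$.

**Proposition 11.** The $G_\alpha$ form a basis of the quasisymmetric functions. Their sum over the compositions of shape $\lambda$ is $P_\lambda$. At $t=0$ they are the quasisymmetric Schur functions. If $\{\mathbf g_\alpha\}$ is the dual basis, then
$$q_rG_\beta=\sum_\alpha\langle\beta|b_r|\alpha\rangle G_\alpha,\qquad \mathbf g_\alpha\mathbf h_r=\sum_\beta\langle\beta|R_r|\alpha\rangle\mathbf g_\beta,\qquad \mathbf h_1\mathbf g_\alpha=\sum_\beta\langle\beta|L|\alpha\rangle\mathbf g_\beta .$$

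*Proof.* The term of $R_r$ indexed by $I$ adds a box to each column in $I$. The term with $I=[r]$ is $a_r$. So $\cdots R_{\beta_2}R_{\beta_1}\emptyset$ equals $\beta$ plus a combination of compositions with a larger sum of column indices of boxes. Hence the $G_\alpha$ form a basis. The isomorphism $\mathbf g_\alpha\mapsto\alpha$ sends $\mathbf h_\beta$ to $\cdots R_{\beta_2}R_{\beta_1}\emptyset$, which gives the second rule.

For $j\ge1$ we have $[a_j,L]=-(1-t)a_{j+1}K_j$. Together with (7), this gives $[A(x),L]=0$ after a shift of the summation index. Since $L\emptyset=R_1\emptyset$, the third rule follows.

The first rule follows from (5) and $B(y)\emptyset=\emptyset$. Iterating it gives
$$q_\kappa=\sum_\nu T_{\kappa\nu}\sum_{\alpha\text{ of shape }\nu}G_\alpha,$$
with $T$ as in §4.1. The Hall–Littlewood Pieri rule [M, III (5.7), (5.8)] states that $q_rP_\mu=\sum_\lambda\varphi_{\lambda/\mu}P_\lambda$. Here $\lambda/\mu$ runs over horizontal $r$-strips, and $\varphi_{\lambda/\mu}$ is the product (4) for $\lambda$ and the column set $I$ of the strip. So $q_\kappa=\sum_\nu T_{\kappa\nu}P_\nu$ as well. Since $T$ is invertible, the $G_\alpha$ of shape $\nu$ sum to $P_\nu$.

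Finally let $t=0$ and $I=\{i_1<\dots<i_r\}$. Induction using (1) and $d_{[m]}a_m=1$ gives $\mathfrak u_{i_r}\cdots\mathfrak u_{i_1}=a_{i_r}d_{[i_r]\setminus I}$. Tewari's rule [T, Theorem 9.3] states that the sum of these operators over $|I|=r$ is right multiplication by $\mathbf h_r$ in the noncommutative Schur basis. So $\{\mathbf g_\alpha\}$ is that basis, and its dual $\{G_\alpha\}$ is the quasisymmetric Schur basis. ∎

Quasisymmetric refinements of $P_\lambda$ were introduced in [HLMvW], and related work on nonsymmetric Hall–Littlewood polynomials includes [BW] and [Pos]. Proposition 11 is included to explain the origin of the weights. Theorems 1 and 2 do not depend on it.
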